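\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{Tr}
\def\Cdim{C\mathrm{dim}\,}
\def\H{\mathrm{H}}

\begin{document}

\title[A short proof of the approximation theorem]{A short proof of the theorem which unifies\\ spherical and Cohen-Macaulay approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahashi characterized the modules having an $n$-$C$-spherical approximation, where $C$ is an $n$-semidualizing module over a commutative Noetherian ring. This note gives a short, self-contained proof of his theorem. Copies of $C$ are added to a projective resolution until the $C$-dual becomes exact, and the approximation is read off from the resulting complex.
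\end{abstract}

\maketitle

\section{Introduction}

In 1969 Auslander and Bridger \cite{ABr} determined when a module can be approximated by one whose first few Ext modules into the ring vanish. In 1989 Auslander and Buchweitz \cite{ABu} approximated every module over a Cohen-Macaulay local ring with a canonical module by a maximal Cohen-Macaulay module. Takahashi \cite{Tak} found a single theorem containing both results, and the aim of this note is to simplify its proof. We first recall the three statements.

In the whole note $R$ is a commutative Noetherian ring, modules are finitely generated, and $n$ is a positive integer. We write $\Omega^nM$ for an $n^{\rm th}$ syzygy of a module $M$. The remaining terms are explained in Section 2.

\begin{thm}\cite[Proposition 2.21]{ABr}\label{abr}
The module $\Omega^nM$ is $n$-torsionfree precisely when $M\cong X/Y$ for modules $Y\subseteq X$ with $\pd_RY<n$ and $\Ext^i_R(X,R)=0$ for $1\le i\le n$.
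\end{thm}

\begin{thm}\cite{ABu}\label{abu}
Over a Cohen-Macaulay local ring having a canonical module, each module is the quotient of a maximal Cohen-Macaulay module by a submodule of finite injective dimension.
\end{thm}

In Takahashi's theorem a module $C$ takes over the role played by $R$ in the first statement and by the canonical module in the second.

\begin{thma}\cite[Theorem A, Theorem 3.5]{Tak}
For an $n$-semidualizing module $C$ and a module $M$, these two conditions are equivalent.
\begin{enumerate}
\item[{\rm (1)}] $\Omega^nM$ is $n$-$C$-torsionfree.
\item[{\rm (2)}] $M$ fits into an exact sequence $0\to Y\to X\to M\to0$ in which $X$ is $n$-$C$-spherical and $\Cdim Y<n$.
\end{enumerate}
\end{thma}

The proof in \cite{Tak} first describes $n$-$C$-torsionfree modules by left $\add C$-resolutions. It then travels between $\Omega^nM$ and $M$ through repeated pushouts and pullbacks, and checks at each stage how torsionfree the new modules are. Tang and Huang \cite[Theorem 3.9]{TH} prove a dual theorem along the same lines. Hashimoto \cite[Sections 3 and 4]{Has} gives a more general version in abelian categories. His argument also moves an approximation one syzygy at a time. It rests on three closure properties, along short exact sequences, of the objects having suitable coresolutions, and on a separate identification of these objects with the torsionfree ones.

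Our proof never examines the torsionfreeness of an intermediate module. It works instead with one complex
$$
A=(0\to\Omega^nM\to A_{n-1}\to\cdots\to A_0\to0),\qquad A_i\in\add(R\oplus C),
$$
and three properties that it may have: $A$ is acyclic, $\Hom_R(A,C)$ is acyclic, and $\Omega^nM$ is $n$-$C$-torsionfree. When the second holds, the first and the third are equivalent. A complex with the second property can be written down for \emph{every} $M$, and an approximation gives one with the first two. This yields both implications. No pushouts, pullbacks, closure properties or auxiliary coresolutions are needed. The only tools are dimension shifting, the horseshoe lemma and the long exact homology sequence.

Several ingredients have precedents. Proposition \ref{key}(2) is a variant of \cite[Theorem 2.17]{ABr} and \cite[Corollary 3.3]{Tak}. We allow both $R$ and $C$ in the terms and test a given complex for exactness, which lets us apply it just once in each direction. Modules of the form ``projective $\oplus$ $\add C$'' occur in the proof of (2) $\Rightarrow$ (1) in \cite{Tak}, and our proof of that implication condenses the one given there. One step of our construction of $A$ corresponds to the diagram with which \cite[Section 3]{Has} passes from a syzygy to the preceding one. On the dual side, the construction is the usual process of killing cycles. Obtaining Cohen-Macaulay approximations from mapping cones and dualized resolutions is an idea of Buchweitz \cite{Buc} and of Herzog and Martsinkovsky \cite{HM}; see also \cite[Section 5]{Ile}. For $C=R$ there is also the construction of Auslander and Bridger through the map $\tr\Omega^n\tr\Omega^nM\to M$, reviewed in \cite[Section 3]{Ota}.

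Section 2 contains the definitions and the form of dimension shifting that we use. In Section 3 we prove Theorem A and recover Theorems \ref{abr} and \ref{abu}.

\section{Basic definitions}

Fix a module $C$. Put $(-)^\dag=\Hom_R(-,C)$, and let $\lambda_M:M\to M^{\dag\dag}$ be the evaluation map. The class $\add N$ consists of the direct summands of the modules $N^r$ with $r\ge0$. The following notions are those of \cite{Tak}.

\begin{defn}
Let $M$ be a module.
\begin{enumerate}
\item[(1)] $M$ is \emph{$n$-$C$-spherical} if $\Ext^i_R(M,C)=0$ for $1\le i\le n$.
\item[(2)] $M$ is \emph{$1$-$C$-torsionfree} if $\lambda_M$ is injective. For $n\ge2$, it is \emph{$n$-$C$-torsionfree} if $\lambda_M$ is bijective and $\Ext^i_R(M^\dag,C)=0$ for $1\le i\le n-2$. When $C=R$ one says \emph{$n$-torsionfree}.
\item[(3)] $C$ is \emph{$n$-semidualizing} if it is $n$-$C$-spherical and the homothety map $\lambda_R:R\to\Hom_R(C,C)$ is injective (when $n=1$) or bijective (when $n\ge2$).
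\item[(4)] $\Cdim M$ is the shortest length of a resolution of $M$ by modules in $\add C$.
\item[(5)] An \emph{$n$-$C$-spherical approximation} of $M$ is a sequence as in Theorem A(2).
\end{enumerate}
\end{defn}

All our complexes live in nonnegative degrees. A complex $A$ is called \emph{acyclic} if $\H_i(A)=0$ for all $i\ge1$. Likewise $A^\dag$ is \emph{acyclic} if $\H^i(A^\dag)=0$ for all $i\ge1$.

We record the standard fact that Ext can be computed from a resolution by spherical modules.

\begin{lem}\label{shift}
Let $m\ge1$, and let $B_{m+1}\to B_m\to\cdots\to B_0\to N\to0$ be an exact sequence in which $B_0,\dots,B_{m-1}$ are $m$-$C$-spherical. Then $\Ext^i_R(N,C)\cong\H^i(B^\dag)$ for $1\le i\le m$.
\end{lem}

\begin{proof}
Put $N_j=\Coker(B_{j+1}\to B_j)$, so that $N_0\cong N$. The exact sequences $0\to N_{j+1}\to B_j\to N_j\to0$ for $0\le j<m$ give
$$
\Ext^i_R(N,C)\cong\Ext^1_R(N_{i-1},C)\cong\Coker(B_{i-1}^\dag\to N_i^\dag).
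$$
The last module is $\H^i(B^\dag)$, because $N_i^\dag=\Ker(B_i^\dag\to B_{i+1}^\dag)$.
\end{proof}

\section{The approximation theorem}

In this section $C$ is an $n$-semidualizing module. We begin with a remark on the terms of our complexes.

\begin{rem}\label{terms}
Every $B\in\add(R\oplus C)$ is $n$-$C$-spherical, and $\lambda_B$ is injective. If $n\ge2$, then $\lambda_B$ is bijective and $B^\dag\in\add(R\oplus C)$.

Indeed, it suffices to treat $B=R$ and $B=C$. We have $R^\dag\cong C$, and the other assertions for $R$ are immediate from the definition. For $C$, evaluation at the identity map $1_C\in C^\dag$ is a left inverse of $\lambda_C$. If $n\ge2$, then $C^\dag$ is free with basis $1_C$, so this left inverse is bijective.
\end{rem}

Both implications of the theorem will come from the next proposition.

\begin{prop}\label{key}
Let
$$
A=(0\to A_n\xrightarrow{\partial_n}A_{n-1}\to\cdots\xrightarrow{\partial_1}A_0\to0)
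$$
be a complex with $A_0,\dots,A_{n-1}\in\add(R\oplus C)$.
\begin{enumerate}
\item[{\rm (1)}] Suppose that $A$ is acyclic. Then $A^\dag$ is acyclic if and only if $\H_0(A)$ is $n$-$C$-spherical.
\item[{\rm (2)}] Suppose that $A^\dag$ is acyclic. Then $A$ is acyclic if and only if $A_n$ is $n$-$C$-torsionfree.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{shift} to $B=A$ with $m=n$.

(2) Write $W=A_n$. By hypothesis the sequence
\begin{equation}\label{dual}
A_0^\dag\to\cdots\to A_{n-1}^\dag\to W^\dag\to0
\end{equation}
is exact, so $\partial_n^{\dag\dag}$ is injective. The map $\lambda_{A_{n-1}}$ is injective too, and $\lambda_{A_{n-1}}\partial_n=\partial_n^{\dag\dag}\lambda_W$. Hence
$$
\H_n(A)=\Ker\lambda_W,
$$
which settles the case $n=1$.

For $n\ge2$, use Remark \ref{terms} to identify $A_i^{\dag\dag}$ with $A_i$ for $i<n$. Dualizing \eqref{dual} shows that $\partial_n^{\dag\dag}$ maps $W^{\dag\dag}$ isomorphically onto $\Ker\partial_{n-1}$. As $\partial_n=\partial_n^{\dag\dag}\lambda_W$, we get
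$$
\H_{n-1}(A)\cong\Coker\lambda_W.
$$
Finally, for $n\ge3$, the modules $A_i^\dag$ in \eqref{dual} are $n$-$C$-spherical by Remark \ref{terms}. Lemma \ref{shift}, applied to \eqref{dual} with $m=n-2$, gives
$$
\H_{n-1-i}(A)\cong\Ext^i_R(W^\dag,C)\qquad(1\le i\le n-2).
$$
By definition, $W$ is $n$-$C$-torsionfree exactly when all the displayed modules vanish.
\end{proof}

We are ready to prove Theorem A. The syzygy may be taken from any projective resolution.

\begin{thm}\label{main}
The two conditions below are equivalent for every module $M$.
\begin{enumerate}
\item[{\rm (1)}] $\Omega^nM$ is $n$-$C$-torsionfree.
\item[{\rm (2)}] $M$ has an $n$-$C$-spherical approximation.
\end{enumerate}
\end{thm}

\begin{proof}
Truncate a projective resolution of $M$ to an acyclic complex
$$
P=(0\to P_n\xrightarrow{d_n}P_{n-1}\to\cdots\xrightarrow{d_1}P_0\to0),
$$
where $P_0,\dots,P_{n-1}$ are projective, $P_n=\Omega^nM$ and $\H_0(P)=M$.

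(1) $\Rightarrow$ (2): We build a complex $A$ and a chain map $\pi:A\to P$ from left to right. Start with $A_{n+1}=0$, $A_n=P_n$ and $\pi_n$ the identity map. For $i=n,\dots,1$ in turn, choose generators $f_1,\dots,f_r$ of the submodule $\Ker\partial_{i+1}^\dag$ of $\Hom_R(A_i,C)$, and put
$$
A_{i-1}=P_{i-1}\oplus C^r,\qquad \partial_i=(d_i\pi_i,f_1,\dots,f_r):A_i\to A_{i-1}.
$$
Let $\pi_{i-1}$ be the projection onto $P_{i-1}$, so that $\pi_{i-1}\partial_i=d_i\pi_i$. We have $\partial_i\partial_{i+1}=0$, since $f_j\partial_{i+1}=0$ and $d_i\pi_i\partial_{i+1}=d_id_{i+1}\pi_{i+1}=0$. Each $f_j$ factors through $\partial_i$, so $\H^i(A^\dag)=0$.

Thus $A^\dag$ is acyclic. By Proposition \ref{key}(2) so is $A$, and by Proposition \ref{key}(1) the module $X=\H_0(A)$ is $n$-$C$-spherical. The map $\pi$ is surjective, and its kernel $K$ consists of direct sums of copies of $C$ in degrees $0,\dots,n-1$. Since $A$ and $P$ are acyclic, the homology sequence of $0\to K\to A\to P\to0$ shows that $K$ is acyclic and that
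$$
0\to\H_0(K)\to X\to M\to0
$$
is exact. As $K$ resolves $\H_0(K)$, we have $\Cdim\H_0(K)<n$.

(2) $\Rightarrow$ (1): Take an $n$-$C$-spherical approximation $0\to Y\to X\to M\to0$ and a resolution $0\to K_{n-1}\to\cdots\to K_0\to Y\to0$ with $K_i\in\add C$. We use the horseshoe construction, which needs projectivity only on the side of $M$. Namely, lifting $P_0\to M$ to $X$ gives a surjection $K_0\oplus P_0\to X$, and by the snake lemma the kernels of the surjections onto $Y$, $X$ and $M$ again form a short exact sequence. After $n$ such steps the first kernel is zero, so the second is isomorphic to the third, which is $\Omega^nM$. We obtain an acyclic complex
$$
A=(0\to\Omega^nM\to K_{n-1}\oplus P_{n-1}\to\cdots\to K_0\oplus P_0\to0)
$$
with $\H_0(A)\cong X$. By Proposition \ref{key}(1) the complex $A^\dag$ is acyclic, and by Proposition \ref{key}(2) the module $\Omega^nM$ is $n$-$C$-torsionfree.
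\end{proof}

\begin{rem}
The construction of $A$ and $K$ in the proof of (1) $\Rightarrow$ (2) does not use condition (1), and $\H_i(K)\cong\H_i(A)$ for $i\ge1$ in any case. So for an arbitrary $M$ and $n\ge2$, the homology of $K$ in degrees $n-1,\dots,1$ consists of the obstructions to an approximation: these are $\Coker\lambda_{\Omega^nM}$ and the modules $\Ext^i_R((\Omega^nM)^\dag,C)$ for $1\le i\le n-2$.
\end{rem}

For completeness we recall from \cite{Tak} how the two classical results follow.

\begin{cor}
Theorems \ref{abr} and \ref{abu} hold.
\end{cor}

\begin{proof}
Theorem \ref{abr} is the case $C=R$. For Theorem \ref{abu}, let $C$ be the canonical module and $n=\max\{\dim R,1\}$. We count the zero module as maximal Cohen-Macaulay. By canonical duality \cite[Theorem 3.3.10]{BH}, the module $C$ is $n$-semidualizing and the maximal Cohen-Macaulay module $\Omega^nM$ is $n$-$C$-torsionfree. Hence $M$ has an $n$-$C$-spherical approximation $0\to Y\to X\to M\to0$. Local duality \cite[Corollary 3.5.11]{BH} shows that $X$ is maximal Cohen-Macaulay, and $\id_RY<\infty$ because $\id_RC<\infty$.
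\end{proof}

\end{document}
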